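\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Syno}[equation]{Synopsis}
\newtheorem{Nota}[equation]{Notation}
\newtheorem{Exam}[equation]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\HH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bs}{\mathbf s}
\newcommand{\calB}{\mathcal B}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\Lt}{\otimes^{\mathrm L}}
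\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Lusztig induction in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite reductive group in characteristic $p$, we compute the compactly supported \'etale cohomology with $\Z/p^n$-coefficients of the varieties which define Lusztig induction. For every parabolic subgroup with a rational Levi factor, the cohomology is concentrated in the middle degree, and as a bimodule it is parabolically induced from a tensor product of two Steinberg modules and a group ring. There is no restriction on the group, the prime or the size of the finite field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and goals}
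Let $G$ be a connected reductive group over $k=\overline{\mathbf F}_p$, and let $F\colon G\to G$ be an endomorphism some power of which is a Frobenius. Let $P=LV$ be a parabolic subgroup with unipotent radical $V$ and $F$-stable Levi factor $L$. The finite groups $G^F$ and $L^F$ act from the left and from the right on the smooth variety
\[
Y_P=\{gV\in G/V\mid g^{-1}F(g)\in V\cdot F(V)\}.
\]
For $\ell\ne p$, its $\ell$-adic cohomology defines the induction functors of Deligne--Lusztig \cite{DL76} and Lusztig \cite{Lus76a}. The same construction makes sense for $p$-power torsion coefficients. It gives a functor between representations in the defining characteristic, and the problem is to determine this functor.

Earlier results concern the quotients $X(w)=Y_P/L^F$ for $P$ a Borel subgroup, and their smooth compactifications $\overline X(w)$. For Drinfeld's half space, the higher cohomology of the structure sheaf of $\overline X(w)$ vanishes, cf.~Gro\ss e-Kl\"onne \cite{GK05}. Y.~Wang \cite{Wan22} proved this vanishing for split $\mathrm{GL}_n$ and every $w$, and deduced a description of $\HH^*_c(X(w),\Z/p^n)$ in terms of Steinberg modules. For other groups the vanishing is false, as the Hermitian, Suzuki and Ree curves have positive genus. It also fails for the coverings $Y_P$, already for $\mathrm{SL}_2$. For these curves one can appeal to the Deuring--Shafarevich formula, cf.~\cite{Cre84}. As far as we know, the functor itself has not been determined in higher dimension, even for $\mathrm{GL}_n$.

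In this paper we do two things:
\begin{enumerate}
\item[i)] We compute $\RG_c(Y_P,\Z/p^n)$ as a complex of bimodules, for all $(G,F)$ and all $P$.
\item[ii)] As a step towards i), we extend Wang's result on \'etale cohomology to all $(G,F)$, and we exhibit the cohomology classes as duals of explicit differential forms.
\end{enumerate}

\subsection{Statement of results}
Fix $n\geq 1$ and put $\Lambda=\Z/p^n$. We write $\St_G$ for the Steinberg module of $G^F$ over $\Lambda$, cf.~\S\ref{sect-notation}.

Let $Q$ be the smallest $F$-stable parabolic subgroup containing $P$, and let $M$ be its Levi factor containing $L$. The endomorphism $F$ permutes the simple factors of the simply connected cover of the derived group of $M$. Let $H$ be the product of those $F$-orbits of factors whose image in $M$ is not contained in $L$. Let $\pi\colon H\to M$ be the natural map, and put $K=\pi^{-1}(L)$, a Levi subgroup of $H$. By conjugation, $M^F$ acts on $\St_H$ and $L^F$ acts on $\St_K$. Finally, put
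\[
A=L^F/\pi(K^F)=M^F/\pi(H^F),\qquad d=\dim Y_P=\dim V/(V\cap F(V)).
\]

\medskip
\noindent\textbf{Theorem A.} (see \ref{theo-main})
\textit{i\textup{)} One has $\HH^i_c(Y_P,\Lambda)=0$ for $i\ne d$.\medskip\\
ii\textup{)} There is an isomorphism of $(G^F,L^F)$-bimodules
\[
\HH^d_c(Y_P,\Lambda)\;\cong\;\Ind_{Q^F}^{G^F}\big(\St_H\otimes\Lambda[A]\otimes\St_K^\vee\big),
\]
where $Q^F$ acts through $M^F$ on the first two factors, and $L^F$ acts from the right on the last two.\medskip\\
iii\textup{)} The functor $R^G_{L\subset P}=\RG_c(Y_P,\Lambda)\Lt_{\Lambda[L^F]}(-)$ is given by
\[
R^G_{L\subset P}(E)\;\cong\;\Ind_{Q^F}^{G^F}\big(\St_H\otimes\Hom_{K^F}(\St_K,E)\big)[-d].
\]}

For example, suppose that $G$ is simple and simply connected, and that $P\ne G$ lies in no proper $F$-stable parabolic subgroup. Then the cohomology is $\St_G\otimes\St_L^\vee$. Thus, up to shift, induction sends $\St_L$ to $\St_G$, and it kills all other blocks of $\Lambda[L^F]$.

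\medskip
\noindent\textbf{Corollary B.} (see \S\ref{sect-consequences})
\textit{i\textup{)} The functor $R^G_{L\subset P}[d]$ is exact, and it depends on $P$ only through $Q$.\medskip\\
ii\textup{)} Let $L$ be a torus and $\theta\colon L^F\to k^\times$ a character. The $\theta$-isotypic part of $\HH_c^*(Y_P,\Fp)\otimes k$ vanishes unless $\theta$ factors through $A$. In that case it is $\Ind_{Q^F}^{G^F}(\St_H\otimes\theta)$, placed in degree $d$.\medskip\\
iii\textup{)} The higher Chow group $\mathrm{CH}_0(Y_P,i;\Lambda)$ vanishes for $i\ne d$. For $i=d$ it is dual to the bimodule in Theorem A ii\textup{)}.}
\medskip

For the dependence on $P$ when $\ell\neq p$, see Bonnaf\'e--Dat--Rouquier \cite{BDR17}.

The proof of Theorem A starts from the varieties $X(\bs)\subset\overline X(\bs)$ attached to a word $\bs$ in the simple reflections, which need not be reduced. Let $I$ be the smallest $F$-stable set of simple reflections containing its letters, and let $P_I\supset L_I$ be the corresponding standard parabolic and Levi subgroups.

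\medskip
\noindent\textbf{Theorem C.} (see \ref{theo-flag})
\textit{Let $\bs$ be a word of length $d$.\medskip\\
i\textup{)} One has $\HH^i(\overline X(\bs),\Lambda)=0$ for $i>0$.\medskip\\
ii\textup{)} One has $\RG_c(X(\bs),\Lambda)\cong\Ind_{P_I^F}^{G^F}\St_{L_I}[-d]$.\medskip\\
iii\textup{)} If $P_I=G$, then the $d$-forms on $X(\bs)$ fixed by the Cartier operator are the $\Fp$-linear combinations of the $G^F$-translates of a single form $\dlog t_1\wedge\ldots\wedge\dlog t_d$.}
\medskip

Here is an outline of the proofs. Below the middle degree we use the reduction method of \cite[\S1.6]{DL76}, together with the affineness of $X(w)$ for elements of minimal length \cite{OR08,He08,BR08}. In the middle degree, which is the top degree for $p$-torsion coefficients, we use a dense open subset of $\overline X(\bs)$ that is a torsor over $\A^d$ under a Sylow $p$-subgroup of $G^F$. Nakayama's lemma then bounds the cohomology from above, as in Crew's proof of the Deuring--Shafarevich formula \cite{Cre84}. Quotients of this kind go back to Lusztig \cite{Lus76b}; for the torus coverings see \cite{BR06,Dud09}. The lower bound comes from the form in Theorem C iii). The spectral sequence which relates $X(\bs)$ to $\overline X(\bs)$ is the one used in \cite{Wan22}. Finally, we determine the complex of a general $Y_P$ by inducing in stages from two different Borel subgroups of $K$. This step needs neither a compactification nor the affineness of $Y_P$.

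Our results concern only the part of coherent cohomology on which Frobenius is bijective. Theorem C i) says that Frobenius is nilpotent on $\HH^i(\overline X(\bs),\calO)$ for $i>0$, but we do not compute these groups.

\section{\'Etale cohomology with $p$-torsion coefficients}

In this section we collect the facts on \'etale cohomology that we need. They are standard.

\begin{Nota}
A variety is a reduced quasi-projective $k$-scheme. A \emph{rank one sheaf} is a lisse \'etale sheaf of vector spaces over a finite field of characteristic $p$, of rank at most one on each connected component. Its monodromy has order prime to $p$. Hence it is a direct summand of the pushforward of a constant sheaf along a finite \'etale map. Groups act on cohomology by transport of structure.
\end{Nota}

\begin{Syno}\label{syno}
Let $Z$ be a variety.\smallskip\\
i) The functor $\RG_c$ satisfies localization, proper base change, the projection formula and the K\"unneth formula, and it is invariant under universal homeomorphisms \cite[Exp.~VIII, XVII]{SGA4}. In particular $\RG_c(Z,\Lambda)\Lt_\Lambda\Fp=\RG_c(Z,\Fp)$.\smallskip\\
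ii) Let $j\colon Z\to\overline Z$ be an open immersion into a projective variety, and let $\mathcal I$ be an ideal sheaf defining the complement. The Artin--Schreier sequence $0\to j_!\Fp\to\mathcal I\to\mathcal I\to0$ identifies $\HH^i_c(Z,\Fp)\otimes k$ with the largest subspace of $\HH^i(\overline Z,\mathcal I)$ on which the absolute Frobenius is bijective \cite[Fonctions $L$ mod $\ell^n$ et mod $p$, \S3]{SGA45}. So $\HH^i_c(Z,-)$, with coefficients in $\Lambda$ or in a rank one sheaf, is finite and vanishes for $i>\dim Z$.\smallskip\\
iii) Taking $\overline Z=\PP^1$, one finds $\RG_c(\A^1,\Lambda)=0$ and $\RG_c(\Gm,\Lambda)=\Lambda[-1]$.\smallskip\\
iv) If a finite group $\Gamma$ acts freely on $Z$ from the right, then $\RG_c(Z/\Gamma,\Lambda)=\RG_c(Z,\Lambda)\Lt_{\Lambda[\Gamma]}\Lambda$ via the trace map. This is the projection formula for the pushforward of $\Lambda$ to $Z/\Gamma$, which is locally free of rank one over $\Lambda[\Gamma]$. Together with the K\"unneth formula it gives, for every left $\Gamma$-variety $Z'$,
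\[
\RG_c(Z\times^\Gamma Z',\Lambda)=\RG_c(Z,\Lambda)\Lt_{\Lambda[\Gamma]}\RG_c(Z',\Lambda).
\]
\end{Syno}

\begin{Lemm}\label{lemm-top}
Let a finite $p$-group $\Gamma$ act on a variety $Z$ of dimension $d$. Let $\Omega\subset Z$ be a dense $\Gamma$-stable open subset on which $\Gamma$ acts freely. Then
\[
\dim\HH^d_c(Z,\Fp)\le|\Gamma|\cdot\dim\HH^d_c(\Omega/\Gamma,\Fp).
\]
\end{Lemm}
\begin{proof}
Since $\dim(Z\setminus\Omega)<d$, the map $\HH^d_c(\Omega,\Fp)\to\HH^d_c(Z,\Fp)$ is surjective. There is no cohomology above degree $d$, so Synopsis \ref{syno} iv) gives $\HH^d_c(\Omega,\Fp)_\Gamma=\HH^d_c(\Omega/\Gamma,\Fp)$. Now apply Nakayama's lemma over the local ring $\Fp[\Gamma]$.
\end{proof}

\begin{Lemm}\label{lemm-affine}
Let $Z$ be smooth and affine of pure dimension $d$, and let $\calL$ be a rank one sheaf on $Z$. Then $\HH^i_c(Z,\calL)=0$ for $i<d$.
\end{Lemm}
\begin{proof}
Passing to a finite \'etale cover, we may assume $\calL=\Fp$. Let $\overline Z$ be a projective closure of $Z$, and let $D$ be the hyperplane section at infinity. The $e$-th power of Frobenius on $\HH^i(\overline Z,\calO(-D))$ factors through the natural map
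\[
\HH^i(\overline Z,\calO(-p^eD))\to\HH^i(\overline Z,\calO(-D)).
\]
By Grothendieck duality, the transpose of this map is $\HH^{-i}(\overline Z,\omega^\bullet(D))\to\HH^{-i}(\overline Z,\omega^\bullet(p^eD))$, where $\omega^\bullet$ is the dualizing complex. The source is finite-dimensional, and the colimit of the targets over $e$ is $\HH^{d-i}(Z,\omega_Z)=0$. So the map is zero for large $e$, and we conclude by Synopsis \ref{syno} ii).
\end{proof}

\begin{Lemm}\label{lemm-fibres}
Let $f\colon Z\to Z'$ be a map of smooth varieties, and let $\calL$ be a rank one sheaf on $Z$.\smallskip\\
i\textup{)} If $f$ is an $\A^1$-bundle, then $\mathrm Rf_!\calL=0$.\smallskip\\
ii\textup{)} If $f$ is a $\Gm$-torsor, then $\mathrm Rf_!\calL=\calL'[-1]$ for a rank one sheaf $\calL'$.
\end{Lemm}
\begin{proof}
The affine line has no non-trivial Galois covering of degree prime to $p$. So in i) the sheaf $\calL$ is constant on the fibres, and we use Synopsis \ref{syno} iii).

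Part ii) is local on $Z'$, so let $Z=Z'\times\Gm$ with $Z'$ connected. For $m$ prime to $p$ one has $\HH^1(Z,\Z/m)=\HH^1(Z',\Z/m)\oplus\HH^1(\Gm,\Z/m)$. Hence $\calL=\calL_0\boxtimes\mathcal K$, where $\mathcal K$ is a Kummer sheaf of some order $m$. If $m=1$, take $\calL'=\calL_0$. If $m>1$, then the direct sum of $\mathcal K$ and the constant sheaf is a summand of the pushforward of the constant sheaf along the $m$-th power map of $\Gm$. As $\RG_c(\Gm,\Fp)$ is one-dimensional, we get $\RG_c(\Gm,\mathcal K)=0$, and $\calL'=0$.
\end{proof}

\section{Deligne--Lusztig varieties attached to words}

In this section we prove Theorem C. The degrees below the dimension are treated in \S\ref{sect-vanishing}, and the top degree in \S\ref{sect-chart}. The two are combined in \S\ref{sect-flag}.

\subsection{Group-theoretic notation}\label{sect-notation}
Fix an $F$-stable Borel pair $T\subset B$ in $G$. Let $U$ be the unipotent radical of $B$, let $U^-$ be that of the opposite Borel subgroup, and put $\Gamma=(U^-)^F$. Let $W$ be the Weyl group. We identify the set $\Delta$ of simple roots with the set of simple reflections. The endomorphism $F$ induces an automorphism $\sigma$ of the Coxeter system $(W,\Delta)$. For $\alpha\in\Delta$ one has $F\circ\alpha^\vee=q_\alpha\cdot(\sigma\alpha)^\vee$, where $q_\alpha\geq1$ is a power of $p$. We write $\calB=G/B$, and $\calP_I=G/P_I$ for $I\subset\Delta$.

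The \emph{Steinberg module} $\St_G$ is the quotient of $\Fun(\calB^F,\Lambda)$ by the sum of the submodules $\Fun(\calP_I^F,\Lambda)$, where $I$ runs through the non-empty $\sigma$-stable subsets of $\Delta$. It is a module for $G_\ad^F$, and it is free of rank one over $\Lambda[U^F]$. In particular, its $\Lambda$-rank is $|\Gamma|$. The $G^F$-module $\St_G\otimes\Fp$ is absolutely simple and projective \cite[Ch.~6]{CE04}. So it lies in a block of defect zero: there is a central idempotent $e_G\in\Lambda[G^F]$ which acts as the identity on $\St_G$, and for which
\begin{equation}\label{eqn-block}
e_G\Lambda[G^F]=\End_\Lambda(\St_G).
\end{equation}

Let $\bs=(s_1,\ldots,s_d)$ be a word in $\Delta$. Let $\overline O(\bs)\subset\calB^{d+1}$ be the variety of tuples $(B_0,\ldots,B_d)$ such that each pair $(B_{i-1},B_i)$ has relative position $1$ or $s_i$. Let $\overline X(\bs)\subset\overline O(\bs)$ be defined by $B_d=F(B_0)$. It is a transversal preimage of the graph of $F$, and it is smooth and projective of dimension $d$. The divisors $D_i=\{B_{i-1}=B_i\}$ form a strict normal crossings divisor $D$, whose complement is $X(\bs)$. For $J\subset\{1,\ldots,d\}$ one has $\bigcap_{i\notin J}D_i=\overline X(\bs_J)$, where $\bs_J$ is the subword indexed by $J$. For all this, see \cite[9.10, 9.11]{DL76} and \cite[\S2.3]{DMR07}.

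The variety $X(\bs)$ is unchanged by braid moves. If $\bs$ is a reduced word for $w$, it is the variety $X(w)$ of all $B_0$ such that $(B_0,F(B_0))$ has relative position $w$.

Let $I(\bs)$ be the smallest $\sigma$-stable subset of $\Delta$ containing the letters of $\bs$. We call $\bs$ \emph{full} if $I(\bs)=\Delta$, and we call $w$ full if its reduced words are. An element $w$ is full if and only if the Borel subgroups in $X(w)$ lie in no proper $F$-stable parabolic subgroup. If $\bs$ is full, then $X(\bs)$ is irreducible \cite[Prop.~8.4]{DM06}. In general, for $I=I(\bs)$, the image of $B_0$ in $\calP_I$ defines a surjection $\overline X(\bs)\to\calP_I^F$. Its fibres are isomorphic to the variety $\overline X(\bs)$ formed for $L_I$. Hence
\begin{equation}\label{eqn-pi0}
\pi_0(\overline X(\bs))=\calP_{I(\bs)}^F.
\end{equation}

\subsection{Vanishing below the middle degree}\label{sect-vanishing}
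We use two results on $\sigma$-conjugacy classes in $W$.\smallskip\\
a) For every $w\in W$ there is a sequence $w=w_1,\ldots,w_m$ with the following properties. The element $w_m$ has minimal length in its $\sigma$-conjugacy class. For each $j<m$ one has $w_{j+1}=sw_j\sigma(s)$ for some $s\in\Delta$, and $l(w_{j+1})\le l(w_j)$. See \cite{GKP00,HN12}.\smallskip\\
b) If $w$ has minimal length in its $\sigma$-conjugacy class, then $X(w)$ is affine. See \cite{BR08}, and also \cite{OR08,He08}.

\begin{Prop}\label{prop-vanishing}
Let $\bs$ be a word of length $d$, and let $\calL$ be a rank one sheaf on $X(\bs)$. Then $\HH^i_c(X(\bs),\calL)=0$ for $i\ne d$.
\end{Prop}
\begin{proof}
By Synopsis \ref{syno} ii), only $i<d$ needs an argument. We use induction on $d$. The cyclic shift
\[
X(s_1,\ldots,s_d)\to X(s_2,\ldots,s_d,\sigma(s_1)),\qquad (B_0,\ldots,B_d)\mapsto(B_1,\ldots,B_d,F(B_1))
\]
is a universal homeomorphism, because any $d$ consecutive shifts compose to $F$. So the assertion for all $\calL$ is invariant under braid moves and cyclic shifts.

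\smallskip\noindent\emph{First step: $s_j=s_{j+1}$ for some $j$.}
The closed subvariety $\{B_{j-1}=B_{j+1}\}$ of $X(\bs)$ is an $\A^1$-bundle over the variety of the word with both letters deleted. By Lemma \ref{lemm-fibres} i) it contributes nothing. On its complement, forgetting $B_j$ gives a map to $X(\bs')$, where $\bs'$ is the word with one of the two letters deleted. This map is the complement of two disjoint sections in a $\PP^1$-bundle, and hence a $\Gm$-torsor. By Lemma \ref{lemm-fibres} ii) we get $\RG_c(X(\bs),\calL)=\RG_c(X(\bs'),\calL')[-1]$, and we conclude by induction.

\smallskip\noindent\emph{Second step: the general case.}
By Tits' solution of the word problem, braid moves transform any non-reduced word into a word as in the first step. So let $\bs$ be a reduced word for $w$. Choose a sequence as in a), with $w_{j+1}\ne w_j$ for all $j$.

Suppose $l(w_{j+1})=l(w_j)$. Then $l(sw_j)<l(w_j)$ or $l(w_j\sigma(s))<l(w_j)$ by \cite[Lem.~1.6.4]{DL76}. So suitable reduced words for $w_j$ and $w_{j+1}$ differ by a cyclic shift. Suppose instead $l(w_{j+1})=l(w_j)-2$. Then $w_j$ has a reduced word which begins with $s$ and ends with $\sigma(s)$, and a cyclic shift leads to the first step. Thus we either reach the first step, or we reach $w_m$ with $l(w_m)=d$. In the latter case we apply b) and Lemma \ref{lemm-affine}.
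\end{proof}

\subsection{A chart and a logarithmic form}\label{sect-chart}
Let $\alpha_i$ be the simple root of $s_i$, and let $y_i\colon\mathbf G_{\mathrm a}\to U^-$ parametrize the root subgroup of $-\alpha_i$. For $t\in\A^d$, put $y(t)=y_1(t_1)\cdots y_d(t_d)$. The map
\[
U^-\times\A^d\to\overline O(\bs),\qquad(u,t)\mapsto\big(u\,y_1(t_1)\cdots y_i(t_i)B\big)_{0\le i\le d}
\]
is an open immersion. Its intersection with $\overline X(\bs)$ is the open subset
\begin{equation}\label{eqn-chart}
\Omega=\{(u,t)\in U^-\times\A^d\mid u^{-1}F(u)=y(t)\}.
\end{equation}
The projection $\Omega\to\A^d$ is a pullback of the Lang isogeny of $U^-$, so it is a $\Gamma$-torsor. The divisor $D_i\cap\Omega$ is given by $t_i=0$. If $\bs$ is full, then $\Omega$ is dense.

\begin{Lemm}\label{lemm-form}
Let $\bs$ be full. The form $\eta=\dlog t_1\wedge\ldots\wedge\dlog t_d$ on $\Omega$ extends to a global section of $\omega_{\overline X(\bs)}(D)$. Moreover, $\HH^d_c(X(\bs),\Fp)\ne0$.
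\end{Lemm}
\begin{proof}
We first derive the version of the canonical bundle formula \cite{Han99} that we need. Let $S$ be the reduced divisor $\calB\setminus U^-B/B$, and put $\mathcal A=\calO(S)$. Then $\omega_\calB\cong\mathcal A^{-2}$, and $\mathcal A$ has degree one on the fibres of each map $\calB\to\calP_{\{s\}}$.

Consider the $\PP^1$-bundle $\pr_0\colon\overline O(s)\to\calB$. Its relative canonical bundle, twisted by the diagonal, is isomorphic to $\pr_0^*\mathcal A\otimes\pr_1^*\mathcal A^{-1}$. Indeed, both line bundles have degree $-1$ on the fibres, and both are trivial on the diagonal. Multiplying over the letters of $\bs$, we see that the canonical bundle of $\overline O(\bs)$, twisted by the divisors $\{B_{i-1}=B_i\}$, is $\pr_0^*\mathcal A^{-1}\otimes\pr_d^*\mathcal A^{-1}$. The normal bundle of $\overline X(\bs)$ is the pullback of the tangent bundle of $\calB$ along $\pr_d=F\circ\pr_0$. Adjunction gives
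\[
\omega_{\overline X(\bs)}(D)\cong\pr_0^*\calO(F^*S-S).
\]

The divisor $F^*S$ has the same support as the reduced divisor $S$. So $F^*S-S$ is effective, $U^-$-stable and disjoint from $U^-B/B$. Hence $\omega_{\overline X(\bs)}(D)$ has a global section $\eta'$ which vanishes nowhere on $\Omega$ and whose divisor is $\Gamma$-stable. As $\overline X(\bs)$ is connected and projective, $\Gamma$ acts on $\eta'$ through a character $\Gamma\to k^\times$. This character is trivial because $\Gamma$ is a $p$-group. Both $\eta$ and $\eta'$ generate $\omega(D)$ on $\Omega$. Their ratio is a $\Gamma$-invariant unit on $\Omega$, hence a unit on $\A^d$, hence a constant. Thus $\eta$ extends.

The form $\eta$ is fixed by the Cartier operator. Under Serre duality, the Cartier operator on $\HH^0(\overline X(\bs),\omega(D))$ is the transpose of the Frobenius on $\HH^d(\overline X(\bs),\calO(-D))$. So the latter is not nilpotent, and Synopsis \ref{syno} ii) gives the second claim.
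\end{proof}

\subsection{The cohomology}\label{sect-flag}
Resolving the extension by zero of $\Lambda$ from $X(\bs)$ by the constant sheaves on the closed strata gives a $G_\ad^F$-equivariant spectral sequence
\begin{equation}\label{eqn-ss}
E_1^{a,b}=\bigoplus_{|J|=d-a}\HH^b(\overline X(\bs_J),\Lambda)\;\Longrightarrow\;\HH_c^{a+b}(X(\bs),\Lambda).
\end{equation}
Let $N(\bs)$ be its row $b=0$. By \eqref{eqn-pi0}, the term of $N(\bs)$ indexed by $J$ is $\Fun(\calP^F_{I(\bs_J)},\Lambda)$. The differentials are alternating sums of pullback maps.

\begin{Lemm}\label{lemm-row}
For $I=I(\bs)$, the complex $N(\bs)$ is quasi-isomorphic to $\Ind_{P_I^F}^{G^F}\St_{L_I}[-d]$.
\end{Lemm}
\begin{proof}
Suppose that $s_i$ and $s_j$ lie in the same $\sigma$-orbit for some $i\ne j$, and let $\bs'$ be the word with $s_j$ deleted. The terms with $j\notin J$ form a subcomplex isomorphic to $N(\bs')[-1]$. If $j\in J$, then $I(\bs_J)=I(\bs_{J\cup\{i\}})$. So the quotient complex is, up to shift, the cone of an isomorphism, and it is acyclic.

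We may therefore assume that $\bs$ contains exactly one letter from each $\sigma$-orbit in $I$. Then $N(\bs)$ is induced from the augmented cochain complex of the Tits building of $L_I^F$, and the claim is the Solomon--Tits theorem.
\end{proof}

\begin{Theo}\label{theo-flag}
Let $\bs$ be a word of length $d$, and let $I=I(\bs)$.\smallskip\\
i\textup{)} One has $\HH^b(\overline X(\bs),\Lambda)=0$ for $b>0$.\smallskip\\
ii\textup{)} One has $\RG_c(X(\bs),\Lambda)\cong\Ind_{P_I^F}^{G^F}\St_{L_I}[-d]$. If $\bs$ is full, then $\HH^d_c(X(\bs),\Lambda)\cong\St_G$ as $G_\ad^F$-modules.\smallskip\\
iii\textup{)} If $\bs$ is full, then the $G^F$-translates of $\eta$ span the $\Fp$-vector space of Cartier-fixed $d$-forms on $X(\bs)$.
\end{Theo}
\begin{proof}
For i), we may assume $\Lambda=\Fp$ by d\'evissage. We use induction on $d$, for all groups at once. Let $d\geq1$. Replacing $G$ by $L_I$, we may assume that $\bs$ is full. Since $\HH^d_c(\A^d,\Fp)=0$, Lemma \ref{lemm-top} applied to \eqref{eqn-chart} gives $\HH^d(\overline X(\bs),\Fp)=0$. This settles all $b\geq d$, and in particular the case $d=1$.

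Let $d\geq2$. By induction, $E_1^{a,b}=0$ in \eqref{eqn-ss} whenever $a,b>0$. By Lemma \ref{lemm-row}, the only terms of the second page which can be non-zero are
\[
E_2^{d,0}=\St_G\qquad\text{and}\qquad E_2^{0,b}=\HH^b(\overline X(\bs),\Fp)\quad(0<b<d).
\]
The only remaining differential is $\delta\colon E_d^{0,d-1}\to\St_G$. Its cokernel is $\HH^d_c(X(\bs),\Fp)$, which is non-zero by Lemma \ref{lemm-form}. As $\St_G$ is simple, we get $\delta=0$. Therefore $\HH^b(\overline X(\bs),\Fp)=\HH^b_c(X(\bs),\Fp)$ for $0<b<d$, and this group vanishes by Proposition \ref{prop-vanishing}.

Part ii) follows from i), the spectral sequence \eqref{eqn-ss} and Lemma \ref{lemm-row}. For $\bs$ full, the cokernel $E_2^{d,0}$ is $\St_G$ by definition, together with its action of $G_\ad^F$.

For iii), note that the Cartier operator lowers every pole order greater than one along a smooth divisor. So the Cartier-fixed $d$-forms on $X(\bs)$ lie in $\HH^0(\overline X(\bs),\omega(D))$. By Serre duality and Synopsis \ref{syno} ii), they form the dual of $\HH^d_c(X(\bs),\Fp)$. This module is simple by ii), so it is generated by $\eta\ne0$.
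\end{proof}

\section{Torus coverings}

In this section we prove Theorem A for Borel subgroups of simply connected groups whose relative position is full.

For $w\in W$ with representative $\dot w$, put $Y(w)=\{gU\in G/U\mid g^{-1}F(g)\in U\dot wU\}$. The map $Y(w)\to X(w)$ is a torsor under $T^{wF}$, an abelian group of order prime to $p$. If $B'\in X(w)$ contains an $F$-stable maximal torus, then $Y_{B'}$ is $G^F$-equivariantly isomorphic to $Y(w)$ \cite[\S1]{DL76}.

\begin{Prop}\label{prop-torus}
Let $G$ be semisimple and simply connected, and let $w\in W$ be full of length $d$. Then pullback from $X(w)$ induces an isomorphism
\[
\St_G[-d]\cong\RG_c(Y(w),\Lambda).
\]
\end{Prop}
\begin{proof}
The complex $\RG_c(X(w),\Lambda)=\St_G[-d]$ is a direct summand of $\RG_c(Y(w),\Lambda)$. To show that the complementary summand vanishes, we may assume $\Lambda=\Fp$. After a finite extension of coefficients, the pushforward of the constant sheaf along $Y(w)\to X(w)$ is a sum of rank one sheaves. So $\HH^i_c(Y(w),\Fp)=0$ for $i\ne d$ by Proposition \ref{prop-vanishing}. It remains to prove that $\dim\HH^d_c(Y(w),\Fp)\le|\Gamma|$.

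Choose a reduced word $\bs$ for $w$, and use the notation of \S\ref{sect-chart}. A computation in $\mathrm{SL}_2$ gives representatives $\dot s_i$ such that $y_i(x)\in U\alpha_i^\vee(x^{-1})\dot s_iU$ for $x\neq0$. Take $\dot w=\dot s_1\cdots\dot s_d$, and put $\beta_i=s_1\cdots s_{i-1}(\alpha_i)$. As the word is reduced, for $t\in\Gm^d$ we have
\[
y(t)\in U\,\tau(t)^{-1}\dot w\,U,\qquad\text{where }\tau(t)=\prod_i\beta_i^\vee(t_i).
\]
Let $\Omega'\subset Y(w)$ be the preimage of $\Omega\cap X(w)$. It is open and dense. Its points above $(u,t)$ are the cosets $uhU$ with $h\in T$ and $h^{-1}y(t)F(h)\in U\dot wU$. Hence $\Gamma$ acts freely on $\Omega'$, and $\Gamma\backslash\Omega'$ is the kernel of the homomorphism of tori
\[
\psi\colon T\times\Gm^d\to T,\qquad(h,t)\mapsto h^{-1}\cdot w(F(h))\cdot\tau(t)^{-1}.
\]

We claim that $\psi$ is surjective on cocharacters. The image contains all $\beta_i^\vee$. Since $\beta_i^\vee\equiv\alpha_i^\vee$ modulo $\alpha_1^\vee,\ldots,\alpha_{i-1}^\vee$, it contains the lattice $R$ spanned by the $\alpha_i^\vee$. We have $(w-1)X_*(T)\subset R$, so the image also contains $(F-1)X_*(T)$. In particular it contains $q_\alpha(\sigma\alpha)^\vee-\alpha^\vee$ for all $\alpha\in\Delta$. Thus, if it contains $(\sigma\alpha)^\vee$, then it contains $\alpha^\vee$. Every $\sigma$-orbit contains some $\alpha_i$, so the image contains all simple coroots. These generate $X_*(T)$ because $G$ is simply connected. This proves the claim.

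It follows that $\ker\psi$ is a torus of dimension $d$. So $\HH^d_c(\Gamma\backslash\Omega',\Fp)=\Fp$, and Lemma \ref{lemm-top} gives the required bound.
\end{proof}

\section{Lusztig induction}

In this final section we prove Theorem A and Corollary B. We write $Y_P^G$ for $Y_P$ if the ambient group needs to be specified.

We use two standard facts, cf.~\cite{Lus76a} and \cite[Ch.~7]{CE04}. First, $Y_P$ is an $L^F$-torsor over the variety $X_P$ of those parabolic subgroups $P'$ for which $(P',F(P'))$ is conjugate to $(P,F(P))$. Second, if $P_1\subset L$ is a parabolic subgroup with an $F$-stable Levi factor, then multiplication induces an isomorphism
\begin{equation}\label{eqn-trans}
Y_P^G\times^{L^F}Y^L_{P_1}\;\cong\;Y^G_{P_1V}.
\end{equation}

\subsection{The simply connected case}

\begin{Nota}\label{nota-sc}
In this subsection, $H$ is semisimple and simply connected, and $P=KV$ is a parabolic subgroup of $H$ with $F$-stable Levi factor $K$. We assume that $P$ lies in no proper $F$-stable parabolic subgroup of $H$, and that $K$ contains no $F$-orbit of simple factors of $H$. We put $d=\dim Y_P$.
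\end{Nota}

\begin{Lemm}\label{lemm-full}
Let $B_K$ be a Borel subgroup of $K$. In each of the following cases, $B_KV$ lies in no proper $F$-stable parabolic subgroup of $H$.\smallskip\\
i\textup{)} The group $B_K$ lies in no proper $F$-stable parabolic subgroup of $K$.\smallskip\\
ii\textup{)} The group $B_K$ is $F$-stable.
\end{Lemm}
\begin{proof}
In case i), an $F$-stable parabolic subgroup containing $B_KV$ meets $K$ in an $F$-stable parabolic subgroup containing $B_K$. So it contains $K$, hence $P$, and therefore it equals $H$.

In case ii), choose an $F$-stable maximal torus in $B_K$. We use this torus and $B_KV$ to realize $\Delta$ and $W$. Let $J\subset\Delta$ be the set of simple roots of $K$, and let $w$ be the relative position of $B_KV$ and $F(B_KV)$. Then $F$ maps the root subgroup of $\alpha\in\Delta$ to that of $w(\sigma\alpha)$. As $B_K$ is $F$-stable, we have $w(\sigma J)=J$. Let $I$ be the smallest $\sigma$-stable subset of $\Delta$ with $w\in W_I$. We have to show $I=\Delta$.

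Let $\alpha\in J\setminus I$. Then $\sigma\alpha\notin I$, and the simple root $w(\sigma\alpha)$ lies in $\sigma\alpha+\Z I$. So it equals $\sigma\alpha$. Thus $J\setminus I$ is $\sigma$-stable and is fixed pointwise by $w$. In particular $I\cup J$ is $\sigma$-stable. Since $w\in W_{I\cup J}$, the parabolic subgroup of type $I\cup J$ containing $B_KV$ is $F$-stable. It contains $P$, so $I\cup J=\Delta$.

For $\alpha\in J\setminus I$, the vector $-\alpha$ lies in the closed fundamental chamber of $W_I$. Its stabilizer in $W_I$ is therefore generated by the simple reflections fixing it. This stabilizer contains $w$, so $\alpha$ is orthogonal to every simple root occurring in a reduced word for $w$. By $\sigma$-stability, $J\setminus I$ is orthogonal to $I$. Hence $J\setminus I$ is a $\sigma$-stable union of connected components of $\Delta$ contained in $J$. It is empty by Notation \ref{nota-sc}.
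\end{proof}

Let $\mathcal K\subset H_\ad$ be the image of $K$. The group $\mathcal K^F$ acts by conjugation on $Y_P$, on $\St_H$ and on $\St_K$.

\begin{Prop}\label{prop-sc}
One has $\HH^i_c(Y_P,\Lambda)=0$ for $i\neq d$, and there is an isomorphism of $(H^F,K^F)$-bimodules
\[
\HH^d_c(Y_P,\Lambda)\cong\Hom_\Lambda(\St_K,\St_H)
\]
which is compatible with conjugation by $\mathcal K^F$.
\end{Prop}
\begin{proof}
View $C=\RG_c(Y_P,\Lambda)$ as a complex of right $\Lambda[K^F]$-modules. With $e=e_K$ as in \eqref{eqn-block}, we have $C=Ce\oplus C(1-e)$. We treat the two summands in turn.

\smallskip\noindent\emph{First step: the summand $Ce$.}
Let $v$ be a full element of the Weyl group of $K$, for instance the longest one, and let $c=l(v)$. By Lang's theorem there is a Borel subgroup $B_K\in X^K(v)$ which contains an $F$-stable maximal torus $T_1$. Divide \eqref{eqn-trans} for $P_1=B_K$ by $T_1^F$. This gives an isomorphism
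\[
Y_P\times^{K^F}X^K(v)\;\cong\;X^H(w),\qquad(hV,B')\mapsto h(B'V)h^{-1},
\]
where $l(w)=d+c$. It is equivariant for $H^F$ and for conjugation by $\mathcal K^F$. The element $w$ is full by Lemma \ref{lemm-full} i). So Synopsis \ref{syno} iv) and Theorem \ref{theo-flag} ii) give
\[
C\Lt_{\Lambda[K^F]}\St_K[-c]\;\cong\;\St_H[-d-c].
\]
As $\St_K$ is projective, $\HH^i(C)\otimes_{\Lambda[K^F]}\St_K$ vanishes for $i\ne d$, and it is isomorphic to $\St_H$ for $i=d$. The latter isomorphism is induced by the exterior product and the trace map. Hence it is equivariant for $H^F$ and $\mathcal K^F$. By \eqref{eqn-block} and Morita equivalence, $Ce$ is concentrated in degree $d$, and the adjoint map
\begin{equation}\label{eqn-Ce}
\HH^d(Ce)\to\Hom_\Lambda(\St_K,\St_H)
\end{equation}
is an isomorphism. It has the required equivariance.

\smallskip\noindent\emph{Second step: the summand $C(1-e)$ vanishes.}
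Now let $B_K$ be an $F$-stable Borel subgroup of $K$, with unipotent radical $U_K$. Then $Y^K_{B_K}=K^F/U_K^F$, and \eqref{eqn-trans} reads $Y_P/U_K^F\cong Y^H_{B_KV}$. This variety has dimension $d$. By Lemma \ref{lemm-full} ii), Proposition \ref{prop-torus} applies to it, and we obtain
\[
C\Lt_{\Lambda[U_K^F]}\Lambda\;\cong\;\St_H[-d].
\]
On the other hand, $\St_K$ is free of rank one over $\Lambda[U_K^F]$. So by \eqref{eqn-Ce} the direct summand $Ce\Lt_{\Lambda[U_K^F]}\Lambda$ is already isomorphic to $\St_H[-d]$. Comparing the orders of the cohomology groups, we get $C(1-e)\Lt_{\Lambda[U_K^F]}\Lambda=0$. If $C(1-e)$ were non-zero, its highest non-zero cohomology group would be a finite $\Lambda[U_K^F]$-module with trivial coinvariants. This contradicts Nakayama's lemma, since $U_K^F$ is a $p$-group.
\end{proof}

\subsection{The general case}
We return to an arbitrary $G$ and $P=LV$, with $Q$, $M$, $\pi\colon H\to M$ and $K$ as in the introduction. The map $H\rtimes L\to M$, $(h,l)\mapsto\pi(h)l$ is surjective, and its kernel is isomorphic to the connected group $K$. So $M^F=\pi(H^F)L^F$ by Lang's theorem. Moreover $\pi(H^F)\cap L^F=\pi(K^F)$. This justifies the two descriptions of the group $A$.

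\begin{Theo}\label{theo-main}
One has $\HH^i_c(Y_P,\Lambda)=0$ for $i\ne d=\dim Y_P$, and
\[
\HH^d_c(Y_P,\Lambda)\cong\Ind_{Q^F}^{G^F}\big(\St_H\otimes\Lambda[A]\otimes\St_K^\vee\big)
\]
as $(G^F,L^F)$-bimodules. For every $\Lambda[L^F]$-module $E$ there is a natural isomorphism
\[
R^G_{L\subset P}(E)\cong\Ind_{Q^F}^{G^F}\big(\St_H\otimes\Hom_{K^F}(\St_K,E)\big)[-d].
\]
\end{Theo}
\begin{proof}
Let $U_Q$ be the unipotent radical of $Q$. By \eqref{eqn-trans} we have $Y^G_P\cong G^F/U_Q^F\times^{M^F}Y^M_{P\cap M}$. So we may assume $G=Q=M$. Then $P_H=\pi^{-1}(P)$ satisfies the conditions of Notation \ref{nota-sc}. Write $Y=Y^H_{P_H}$. The identification $H/P_H=G/P$ restricts to $X_{P_H}=X_P$. The map
\[
Y\times^{K^F}L^F\to Y_P,\qquad[y,l]\mapsto\pi(y)l
\]
is a map of $L^F$-torsors over $X_P$, and hence an isomorphism. In these terms, $\pi(h)$ for $h\in H^F$ acts by $[y,l]\mapsto[hy,l]$. An element $l_0\in L^F\subset G^F$ acts by $[y,l]\mapsto[l_0yl_0^{-1},l_0l]$, where the conjugation is through $L^F\to\mathcal K^F$.

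The kernel of $K^F\to L^F$ is central in $H$. So it has order prime to $p$, and it acts trivially on $\St_K$. By Proposition \ref{prop-sc} and Synopsis \ref{syno} iv), the cohomology of $Y_P$ is therefore concentrated in degree $d$, where it is the source of the bijection
\[
\Hom_\Lambda(\St_K,\St_H)\otimes_{\Lambda[K^F]}\Lambda[L^F]\to\Hom_\Lambda(\St_K,\St_H)\otimes\Lambda[A],\qquad\varphi\otimes l\mapsto(\varphi\circ l)\otimes\bar l.
\]
Here $\bar l$ is the class of $l$ in $A$. This map respects the left action of $\pi(H^F)$ and the right action of $L^F$. From the left, $l_0\in L^F$ sends $\varphi\otimes l$ to $(l_0\varphi l_0^{-1})\otimes l_0l$, whose image is $(l_0\circ\varphi\circ l)\otimes\bar l_0\bar l$. Since $G^F=\pi(H^F)L^F$, we obtain the asserted isomorphism of bimodules.

Finally, $\St_K^\vee$ is projective over $\Lambda[\pi(K^F)]$. So the right $L^F$-module $\Lambda[A]\otimes\St_K^\vee$, which is induced from it, is projective. Tensoring it with $E$ over $\Lambda[L^F]$ gives the coinvariants $(\St_K^\vee\otimes E)_{K^F}$. As $\St_K$ is projective, the norm map identifies these $A$-equivariantly with $\Hom_{K^F}(\St_K,E)$.
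\end{proof}

\subsection{Consequences}\label{sect-consequences}

\begin{proof}[Proof of Corollary B]
The groups $H$, $K$ and $A$ depend only on $L$ and $Q$, and $\St_K$ is projective. This gives i). If $L$ is a torus, then so is $K$, and $\St_K=\Lambda$. The bimodule is then $\Ind_{Q^F}^{G^F}(\St_H\otimes\Lambda[A])$ with $A$ abelian of order prime to $p$, which gives ii). For iii), we use Geisser's duality theorem \cite{Gei10}. It states that $\mathrm{CH}_0(Z,i;\Z/m)$ is dual to $\HH^i_c(Z,\Z/m)$ for every separated scheme $Z$ of finite type over an algebraically closed field and every $m\geq1$.
\end{proof}

\begin{Exam}
i) Let $G^F=\mathrm{SL}_2(\mathbf F_q)$, and let $L$ be a non-split torus. Then $Y_P$ is the Drinfeld curve $xy^q-x^qy=1$. Its compactification has genus $q(q-1)/2$ and has $q+1$ points at infinity. Theorem \ref{theo-main} gives $\dim\HH^1_c(Y_P,\Fp)=q$, which recovers the fact that this curve has $p$-rank zero.\smallskip\\
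ii) Taking $E=\Lambda$ shows that $\RG_c(X_P,\Lambda)=0$ unless $K$ is a torus. For example, let $G^F=\mathrm{SU}_3(q)$, and let $P$ be the stabilizer of a non-isotropic rational line. Then $X_P$ is the complement of the Hermitian curve in $\PP^2$, and the vanishing says that this curve is connected and has $p$-rank zero.
\end{Exam}

\end{document}
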